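\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{context}[theorem]{Context}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}

\begin{document}

\title{Fixed points of ranks with little choice: short proofs}
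\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved in ZF that in a strict rank system every ordinal is fixed by
all ranks of sufficiently high level. He deduced a rank version of the
revised GCH for ultrafilters, under weak choice. We give a short proof of
each result. The first needs no division into cases. The second is direct,
and uses neither rank systems nor elementary embeddings.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0\quad Introduction
\begin{enumerate}
\item[] [The two results, their earlier proofs, and what is changed here.]
\end{enumerate}

\noindent \S1\quad Preliminaries
\begin{enumerate}
\item[] [Notation, and the rank modulo an ultrafilter as a position in a
well ordering.]
\end{enumerate}

\noindent \S2\quad Exchanging two ranks
\begin{enumerate}
\item[] [If a sufficiently complete ultrafilter fixes the values of $f$,
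then it fixes $\rk_D(f)$.]
\end{enumerate}

\noindent \S3\quad Strict systems fix every ordinal
\begin{enumerate}
\item[] [The main theorem, in ZF. This section does not depend on \S2.]
\end{enumerate}

\noindent \S4\quad Ultrafilters below a singular cardinal
\begin{enumerate}
\item[] [The result for ultrafilters, by one induction from \S2.]
\end{enumerate}

\section{Introduction}

The revised GCH \cite{Sh460} is a ZFC theorem bounding certain powers of a
cardinal. In \cite{Sh938} Shelah proposed a version which concerns
ordinals rather than cardinals, and which assumes only part of the axiom of
choice. Below, $\rk_D$ is the Galvin--Hajnal rank, and an ordinal $\zeta$
also denotes the constant function with value $\zeta$.

\begin{conjecture}[{\cite[0.1]{Sh938}}]\label{conj}
[$\DC+\AC_{<\mu}$] If $\mu$ is an uncountable strong limit cardinal, then
each ordinal $\zeta$ has a $\kappa<\mu$ such that all $\kappa$-complete
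filters $D$ on ordinals below $\mu$ satisfy $\rk_D(\zeta)=\zeta$.
\end{conjecture}

His main theorem \cite[3.10]{Sh938} is the corresponding statement, in ZF,
for an axiomatically given family of ranks, called a strict rank system.
Its application \cite[4.4]{Sh938} is the conjecture restricted to
ultrafilters, for $\mu$ a singular limit of measurable cardinals. We
reprove both at full strength, as Theorems \ref{main} and \ref{ultra}.
The proofs quote no other results. Conjecture \ref{conj} itself and the
separate topic of \cite[\S5]{Sh938} are not treated.

\begin{discussion}
Shelah's proof of the main theorem begins with an auxiliary induction for
small ordinals. It then distinguishes five cases, according to the size
and cofinality of $\zeta$, and in the last case it normalizes the functions
involved several times. We keep his plan of contradicting strictness at
the least counterexample $\zeta$. However, one colouring statement replaces
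the auxiliary induction, the cases and the normalizations. It shows that
the ordinals below $\zeta$ which are fixed from a given level on form a
bounded set. This forces $\cf(\zeta)=\cf(\mu)$, and it also supplies the two
functions to which strictness is applied.
\end{discussion}

\begin{discussion}
In \cite{Sh938} the result for ultrafilters rests on the ideals $J[f,D]$
(1.9--1.11 there), on commutation of ranks (2.3, 2.6), on a criterion for
strictness (3.12), on the construction of a system (4.1, 4.3), and finally
on the main theorem. Here it rests on Claim \ref{exchange} alone.

In ZFC this result is a form of Kunen's lemma that an ordinal is moved by
only finitely many measurable cardinals \cite{Ku}; see also Fleissner
\cite{Fl} and \cite[\S19]{Ka}. The shortest proof known to us is the one in
\cite[Lemma 5.5.33]{Go1}. It takes the least ordinal moved by infinitely
many pairwise commuting ultrafilters, transfers such a family into the
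ultrapower by one of its members, and uses elementarity. To apply it one
also needs Kunen's commuting ultrapowers lemma \cite[Theorem 3.6]{Go2}.

The idea of combining minimality with commutation belongs to this earlier
work. In particular, the inequality $(*)_3$ in Claim \ref{exchange} is
known: it is one half of the commuting lemma for ordinals, and a case of
\cite[2.3, 2.6]{Sh938}. Our simplification is to prove just this
inequality, by comparing two functions at a single point, and to apply it
once to a function whose rank is $\zeta$. No ultrafilter or definition is
transferred to another model, so \L o\'s's theorem, transitive collapses
and absoluteness are not needed.
\end{discussion}

\section{Preliminaries}

\begin{context}
1) The base theory is ZF. Any choice used in a statement is shown in
square brackets.

\noindent
2) $\AC_Y$ is choice for $Y$-indexed families of non-empty sets, and
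$\AC_{<\mu}$ is $\AC_\alpha$ for all ordinals $\alpha<\mu$. Cardinals are
initial ordinals, and filters are proper.
\end{context}

\begin{definition}
1) For non-empty $Y$, $\theta(Y)$ is the least non-zero ordinal onto which
$Y$ cannot be mapped.

\noindent
2) A filter is $(\le X)$-\emph{complete} if it is closed under
intersections of $X$-indexed families. It is $\kappa$-\emph{complete} if it
is $(\le\alpha)$-complete for all $\alpha<\kappa$.

\noindent
3) For a filter $D$ on $X$ and $f,g\in{}^X\Ord$, we write $f<_Dg$ for
$\{s:f(s)<g(s)\}\in D$. The relations $\le_D$ and $=_D$ are defined in the
same way.

\noindent
4) [$\DC$] For $\aleph_1$-complete $D$ let
$\rk_D(f)=\sup\{\rk_D(g)+1:g<_Df\}$.
\end{definition}

\begin{observation}\label{basic}
[$\DC$] Let $D$ be an $\aleph_1$-complete ultrafilter on $X$.
\begin{enumerate}
\item[(a)] $\rk_D(f)<\rk_D(g)$ iff $f<_Dg$, and $\rk_D(f)=\rk_D(g)$ iff
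$f=_Dg$.
\item[(b)] $\rk_D(\alpha)\ge\alpha$ for every ordinal $\alpha$.
\item[(c)] Every ordinal $\alpha$ is $\rk_D(f)$ for some
$f\in{}^X(\alpha+1)$.
\end{enumerate}
\end{observation}

\begin{proof}
For each $\gamma$, the relation $<_D$ linearly orders ${}^X\gamma/D$. This
is a well ordering: otherwise DC gives a $<_D$-decreasing sequence of
functions, and by $\aleph_1$-completeness their values at some point
decrease. Any function $<_D$-below a member of ${}^X\gamma$ agrees modulo
$D$ with a member of ${}^X\gamma$. So for $f\in{}^X\gamma$, the ordinal
$\rk_D(f)$ is the position of $f/D$ in this well ordering. This gives (a),
and (b) follows as the constant functions increase. For (c) take
$\gamma=\alpha+1$ and use (b).
\end{proof}

\section{Exchanging two ranks}

\begin{claim}\label{exchange}
{\rm [$\DC+\AC_Y$]} We have $\rk_E(\zeta)=\zeta$ \underline{when}:
\begin{enumerate}
\item[(a)] $D$ and $E$ are $\aleph_1$-complete ultrafilters on $X$ and $Y$
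respectively;
\item[(b)] $E$ is $(\le X)$-complete;
\item[(c)] $f\in{}^X\Ord$ and $\zeta=\rk_D(f)$;
\item[(d)] $\{s\in X:\rk_E(f(s))=f(s)\}\in D$.
\end{enumerate}
\end{claim}

\begin{proof}
For $H:X\times Y\to\Ord$ put
\[
a(H)=\rk_E\bigl(t\mapsto\rk_D(H(\cdot,t))\bigr),\qquad
b(H)=\rk_D\bigl(s\mapsto\rk_E(H(s,\cdot))\bigr).
\]
\begin{enumerate}
\item[$(*)_1$] Every ordinal $\alpha$ is $a(H)$ for some $H$.
\end{enumerate}
[Why? By \ref{basic}(c) take $g$ with $\rk_E(g)=\alpha$. By \ref{basic}(c)
and $\AC_Y$ choose, for each $t\in Y$, a function
$H(\cdot,t)\in{}^X(g(t)+1)$ of $D$-rank $g(t)$.]
\begin{enumerate}
\item[$(*)_2$] If $a(H)<a(H')$ then $b(H)<b(H')$.
\end{enumerate}
[Why? By \ref{basic}(a), the set $C=\{t:H(\cdot,t)<_DH'(\cdot,t)\}$ is in
$E$. For $s\in X$ let $B_s$ be whichever of $\{t:H(s,t)<H'(s,t)\}$ and its
complement is in $E$. By (b) there is $t\in C\cap\bigcap_{s\in X}B_s$. As
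$t\in C$, we have $H(s,t)<H'(s,t)$ for $D$-almost all $s$. For each such
$s$, as $t\in B_s$, we have $H(s,\cdot)<_EH'(s,\cdot)$. Hence
$b(H)<b(H')$.]
\begin{enumerate}
\item[$(*)_3$] $a(H)\le b(H)$ for every $H$.
\end{enumerate}
[Why? Use induction on $a(H)$. Each $\alpha<a(H)$ is $a(H')$ for some $H'$,
and then $\alpha\le b(H')<b(H)$.]

\smallskip
Now let $H(s,t)=f(s)$. Then $a(H)=\rk_E(\zeta)$ by (c), and
$b(H)=\rk_D(f)=\zeta$ by (d). So $\rk_E(\zeta)\le\zeta$, and equality holds
by \ref{basic}(b).
\end{proof}

The following example is not used later.

\begin{example}
$\AC_Y$ cannot be omitted from \ref{exchange}. Under
$\mathrm{ZF}+\DC+\mathrm{AD}$ the club filter $D$ on $\omega_1$ is an
$\aleph_1$-complete ultrafilter with $\rk_D(\omega_1)=\omega_2$, and there
is a non-principal $\aleph_2$-complete ultrafilter $E$ on $\omega_2$
(Solovay, Martin; see \cite[\S28]{Ka}). Clauses (a)--(d) hold with $f$
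constantly $\omega_1$, but
$\rk_E(\omega_2)>\rk_E(\mathrm{id})\ge\omega_2$.
\end{example}

\section{Strict systems fix every ordinal}

We first recall Shelah's framework.

\begin{definition}\label{system}
1) A \emph{rank system} consists of the following data:
\begin{enumerate}
\item[(a)] a singular cardinal $\mu$, whose cofinality we denote by
$\partial$;
\item[(b)] a set $\bbD$ and a \emph{level} function $\bj:\bbD\to\partial$;
we put $\bbD_{\ge i}=\{\bd\in\bbD:\bj(\bd)\ge i\}$;
\item[(c)] for each $\bd\in\bbD$, a filter $D_\bd$ on a set $Y_\bd$ with
$\theta(Y_\bd)<\mu$, and a class function
$\rk_\bd:{}^{Y_\bd}\Ord\to\Ord$ (definable uniformly in $\bd$);
\item[(d)] for each $\bd\in\bbD$, a set $\Sigma(\bd)$ of pairs $(\be,\pi)$
with $\be\in\bbD_{\ge\bj(\bd)}$ and $\pi:Y_\be\to Y_\bd$.
\end{enumerate}
They are required to satisfy:
\begin{enumerate}
\item[(R1)] Each $\sigma<\mu$ has an $i<\partial$ with this property. If
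$\bd\in\bbD_{\ge i}$, $f\in{}^{Y_\bd}\Ord$, and
$\langle A_\varepsilon:\varepsilon<\sigma\rangle$ partitions $Y_\bd$ into
possibly empty sets, then some $(\be,\pi)\in\Sigma(\bd)$ and
$\varepsilon<\sigma$ satisfy $\pi^{-1}(A_\varepsilon)\in D_\be$ and
$\rk_\be(f\circ\pi)=\rk_\bd(f)$.
\item[(R2)] If $\zeta<\rk_\bd(f)$, then $\zeta=\rk_\be(g)$ for some
$(\be,\pi)\in\Sigma(\bd)$ and some $g<_{D_\be}f\circ\pi$.
\item[(R3)] $f=_{D_\bd}g+1$ implies $\rk_\bd(f)=\rk_\bd(g)+1$.
\item[(R4)] $f\le_{D_\bd}g$ implies $\rk_\bd(f)\le\rk_\bd(g)$.
\end{enumerate}

\noindent
2) For $i<\partial$ let $S_i$ be the class of ordinals $\xi$ such that
$\rk_\bd(\xi)=\xi$ for all $\bd\in\bbD_{\ge i}$. These classes increase
with $i$.

\noindent
3) The system is \emph{strict} if it also satisfies:
\begin{enumerate}
\item[(R5)] Suppose $\cf(\zeta)=\partial$, $\xi<\zeta$, $j_0<\partial$,
$\bd\in\bbD$, $f:Y_\bd\to S_{j_0}\cap\xi$ and $\rk_\bd(f)=\zeta$. Then
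there is $j\in[j_0,\partial)$ such that $\rk_\be(g)<\zeta$ whenever
$\be\in\bbD_{\ge j}$, $\zeta_*<\zeta$ and $g:Y_\be\to[\xi,\zeta_*)$.
\end{enumerate}
\end{definition}

\begin{remark}
1) These are the $2$-systems of \cite[3.1, 3.2, 3.6]{Sh938}, without the
demand that $\bj$ be onto. Our (R1)--(R5) are clauses (f)$'$, (g)$'$, (h),
(i), (j) there. The $1$-systems are the special case in which every $\pi$
is an identity map.

\noindent
2) In clause (j) there, the inequality $j\ge j_0$ is printed among the
conditions on $(\be,g)$. As in the proof given there, we take it as a
demand on $j$. Otherwise $j=0$ would satisfy the clause vacuously whenever
$j_0>0$.
\end{remark}

\begin{theorem}[{Shelah \cite[3.10]{Sh938}}]\label{main}
{\rm [ZF]} In a strict rank system, for every ordinal $\zeta$ there is
$i<\cf(\mu)$ such that $\rk_\bd(\zeta)=\zeta$ for all
$\bd\in\bbD_{\ge i}$.
\end{theorem}

\begin{proof}
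Suppose $\zeta$ is the least ordinal belonging to no $S_i$. Call $(\bd,f)$
a \emph{representation}, of level $\bj(\bd)$, if $f:Y_\bd\to\zeta$ and
$\rk_\bd(f)=\zeta$.
\begin{enumerate}
\item[$(*)_1$] Let $c:\zeta\to R$, where $R$ is a set of ordinals with
$\otp(R)<\mu$, and let $i<\partial$. Then there is a representation
$(\bd,f)$ of level $\ge i$ such that $c\circ f$ is constant.
\end{enumerate}
[Why? Increase $i$ so that it is as in (R1) for $\sigma=\otp(R)$, and take
$\bd_0\in\bbD_{\ge i}$ with $\rk_{\bd_0}(\zeta)\ne\zeta$. By (R3), (R4) and
induction, $\rk_{\bd_0}(\xi)\ge\xi$ for all $\xi$, so
$\rk_{\bd_0}(\zeta)>\zeta$. By (R2) there are $\bd_1\in\bbD_{\ge i}$ and
$f_1<_{D_{\bd_1}}\zeta$ with $\rk_{\bd_1}(f_1)=\zeta$. In particular
$\zeta>0$. By (R4), changing a function on a null set preserves its rank,
so we may assume $f_1<\zeta$ everywhere. Apply (R1) to the partition of
$Y_{\bd_1}$ by the values of $c\circ f_1$. We get
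$(\bd,\pi)\in\Sigma(\bd_1)$ such that $f=f_1\circ\pi$ has rank $\zeta$ and
$c\circ f$ is constant on some $B\in D_\bd$. Outside $B$, redefine $f$ to
be one fixed value which it takes on $B$.]
\begin{enumerate}
\item[$(*)_2$] For each $i<\partial$, the ordinal
$\zeta_i=\sup\{\xi+1:\xi\in S_i\cap\zeta\}$ is less than $\zeta$.
\end{enumerate}
[Why? Otherwise every $\eta<\zeta$ is at most some $\xi\in S_i\cap\zeta$.
Then no representation $(\bd,f)$ of level $\ge i$ is bounded by an
$\eta<\zeta$, since this would give
$\zeta=\rk_\bd(f)\le\rk_\bd(\xi)=\xi<\zeta$. Such a representation
$(\bd,f)$ exists, by $(*)_1$ with $c$ constant. So its range $R$ is cofinal
in $\zeta$, and $\otp(R)<\theta(Y_\bd)<\mu$. Apply $(*)_1$ to
$c(\eta)=\min(R\setminus\eta)$. The resulting representation has level
$\ge i$ and is bounded by its colour, which is less than $\zeta$. This is a
contradiction.]

\smallskip
The sequence $\langle\zeta_i:i<\partial\rangle$ is non-decreasing. By the
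minimality of $\zeta$, every ordinal below $\zeta$ is below some $\zeta_i$.
As $\partial$ is regular, $(*)_2$ shows that $\zeta$ is a limit ordinal of
cofinality $\partial$.

Now colour each $\eta<\zeta$ by the least $i$ such that $\eta\in S_i$.
For this colouring, $(*)_1$ gives a representation $(\bd,f)$ and
$j_0<\partial$ with $\Rang(f)\subseteq S_{j_0}\cap\zeta_{j_0}$. Let $j$ be
given by (R5), with $\xi=\zeta_{j_0}$. For the same colouring, $(*)_1$ also
gives a representation $(\be,g)$ of level $\ge j$ with
$\Rang(g)\subseteq\zeta_k$ for some $k<\partial$. The function
$g'(t)=\max\{g(t),\xi\}$ takes its values in $[\xi,\zeta_*)$, where
$\zeta_*=\max\{\zeta_k,\xi\}+1<\zeta$. But
$\rk_\be(g')\ge\rk_\be(g)=\zeta$ by (R4), contrary to the choice of $j$.
\end{proof}

\section{Ultrafilters below a singular cardinal}

\begin{theorem}[{Shelah \cite[4.4]{Sh938}}]\label{ultra}
{\rm [$\DC+\AC_{<\mu}$]} Let $\mu$ be a singular limit cardinal. For every
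ordinal $\zeta$ there is an uncountable $\kappa<\mu$ such that
$\rk_E(\zeta)=\zeta$ for every $\kappa$-complete ultrafilter $E$ on an
ordinal below $\mu$.
\end{theorem}

\begin{proof}
Let $\langle\kappa_i:i<\cf(\mu)\rangle$ be an increasing sequence of
cardinals with limit $\mu$ and with $\kappa_0>\cf(\mu)$. Say that $\xi$ is
\emph{fixed from $i$} if $\rk_E(\xi)=\xi$ for every $\kappa_i$-complete
ultrafilter $E$ on an ordinal below $\mu$. We show by induction on $\zeta$
that $\zeta$ is fixed from some $i$.

If $\zeta$ is not fixed from $0$, take a $\kappa_0$-complete ultrafilter
$D$ on some $X<\mu$ with $\rk_D(\zeta)>\zeta$. By \ref{basic} there is
$f<_D\zeta$ with $\rk_D(f)=\zeta$. By the induction hypothesis, the sets
\[
A_i=\{s\in X:f(s)\text{ is fixed from }i\},\qquad i<\cf(\mu),
\]
cover a member of $D$. As $\kappa_0>\cf(\mu)$, some $A_i$ belongs to $D$.
These sets increase with $i$, so we may assume $\kappa_i>X$. By Claim
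\ref{exchange}, $\zeta$ is fixed from $i$.
\end{proof}

\begin{remark}
1) In \cite[4.4]{Sh938}, $\mu$ is assumed to be a limit of measurable
cardinals; this is the case of interest, but the proof does not use it. DC
enters there through \cite[4.3]{Sh938}. Here it is used only for
Observation \ref{basic}, and $\AC_{<\mu}$ only for $(*)_1$ of Claim
\ref{exchange}.

\noindent
2) Claim \ref{exchange} also gives the strictness of the system of
ultrafilters in \cite[4.3]{Sh938}. Given the data of (R5), choose $j\ge j_0$
so large that $D_\be$ is $(\le Y_\bd)$-complete for all
$\be\in\bbD_{\ge j}$. For these $\be$ the claim gives
$\rk_\be(\zeta)=\zeta$, so every $g:Y_\be\to\zeta$ has rank less than
$\zeta$.
\end{remark}

\begin{thebibliography}{Sh938}

\bibitem[Fl]{Fl} W.~G. Fleissner, \emph{Lemma on measurable cardinals},
Proc. Amer. Math. Soc. \textbf{49} (1975), 517--518.

\bibitem[Go1]{Go1} G. Goldberg, \emph{The Ultrapower Axiom},
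arXiv:2006.03293.

\bibitem[Go2]{Go2} G. Goldberg, \emph{Some combinatorial properties of
Ultimate $L$ and $V$}, arXiv:2007.04812.

\bibitem[Ka]{Ka} A. Kanamori, \emph{The Higher Infinite}, second edition,
Springer, 2003.

\bibitem[Ku]{Ku} K. Kunen, \emph{A model for the negation of the axiom of
choice}, in: Cambridge Summer School in Mathematical Logic, Lecture Notes
in Math. \textbf{337}, Springer, 1973, 489--494.

\bibitem[Sh460]{Sh460} S. Shelah, \emph{The generalized continuum
hypothesis revisited}, Israel J. Math. \textbf{116} (2000), 285--321.

\bibitem[Sh938]{Sh938} S. Shelah, \emph{PCF arithmetic without and with
choice}, Israel J. Math. \textbf{191} (2012), 1--40; arXiv:0905.3021.
Statement numbers refer to the version dated February 24, 2010.

\end{thebibliography}

\end{document}
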